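\documentclass[a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\newcommand\kw[1]{\mathtt{#1}}
\newcommand\Obj{\kw{obj}}
\newcommand\Bool{\kw{bool}}
\newcommand\Unit{\kw{unit}}
\newcommand\True{\kw{true}}
\newcommand\False{\kw{false}}
\newcommand\Fail{\kw{fail}}
\newcommand\Done{\kw{done}}
\newcommand\New{\kw{new}}
\newcommand\out{\mathit{out}}
\newcommand\Tg[2]{\mathit{Tag}_{#1,#2}}
\newcommand\cps[1]{\llbracket #1\rrbracket}

\title{On the Boundary of Decidability for\\ Simply Typed Lambda Calculus with Local State}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
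\maketitle

\begin{abstract}
Reachability is decidable for finitary PCF, but not for its extension with Boolean references. Kobayashi recently recovered decidability by forbidding aliases and bounding the number of cells in a closure. We determine exactly which dynamically allocated objects can be added with no such restriction. For an object type given by an arbitrary Mealy machine, reachability is decidable if and only if the machine is finite-state and no method can give two different answers on the same object. The decidable side contains mutable objects, and its proof gives a decidable fragment of finitary PCF with references in which aliasing and capture are unrestricted. For programs with nondeterministic choice, we classify all deterministic, terminating, first-order libraries without global state: reachability is decidable if and only if the library is finite and immutable.
\end{abstract}

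\section{Introduction}

Ong's theorem on higher-order model checking~\cite{Ong06} implies that reachability is decidable for finitary PCF, the simply typed $\lambda$-calculus with recursion over finite base types. Automated verifiers for functional programs are built on this fact~\cite{K13,KSU11}. Decidability is easily lost when the language is extended, for example with local references~\cite{JM78,Ong04}, exceptions~\cite{Lil99} or effect handlers~\cite{DG24}.

Kobayashi~\cite{K25} set the goals of explaining this loss and of finding decidable fragments. He gave short undecidability proofs for four extensions. He also gave a decidable fragment with references, in which a cell has a unique owner, a closure that owns cells cannot be copied, and the number of cells in a closure is statically bounded. These results concern particular features and give sufficient conditions. They leave open which extensions are decidable in general.

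The answer is not obvious even for very small extensions. Consider two abstract types, implemented in OCaml by the following operations.
\begin{verbatim}
  let tas x    = if !x then false else (x := true; true)
  let init x b = match !x with Some c -> c | None -> (x := Some b; b)
\end{verbatim}
A \emph{flag} initially holds \texttt{false} and is accessed only through \texttt{tas}. A \emph{once-cell} initially holds \texttt{None} and is accessed only through \texttt{init}, with a Boolean \texttt{b}. Both are mutable, and both are written at most once. We shall see that flags make finitary PCF Turing complete. With once-cells, reachability remains decidable, however many of them a program allocates, shares and captures.

This paper gives the general rule behind the example. Its contributions are as follows.
\begin{itemize}
\item We classify all object types (Theorem~\ref{th:objects}). An object type is a Mealy machine, possibly infinite, of which a program may allocate any number of instances. Reachability is decidable exactly when the machine is finite-state and \emph{stable}, meaning that repeated calls of a method on one object always give the same answer.
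\item We give a new decidable fragment of finitary PCF with references (Corollary~\ref{cor:ref}). Its only condition is that no occurrence of the dereference operator reads two different values from the same cell. None of the three restrictions of~\cite{K25} is imposed, and a cell may be written any number of times. Although the condition is semantic, it is itself decidable.
\item For programs with nondeterministic choice, we classify a much larger class of extensions (Theorem~\ref{th:libraries}). It consists of all deterministic, terminating, first-order libraries without global state, and includes names, references, pointer structures and arbitrary immutable data types. Reachability is decidable exactly for the libraries that can be implemented by finite base types and tables. For any other library in this class, a restriction on its use, such as that of~\cite{K25}, is unavoidable.
\end{itemize}
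The first two results concern deterministic programs, as does the reachability problem of~\cite{K25}. The third shows that determinism is essential to them.

Section~\ref{sec:pre} defines the languages. Section~\ref{sec:undec} proves the undecidability results and the classification for nondeterministic programs. Section~\ref{sec:dec} gives the decision procedure and completes the classification of object types. Sections~\ref{sec:rel} and~\ref{sec:conc} cover related work and remaining questions.

\section{Preliminaries}
\label{sec:pre}

\subsection{Finitary PCF}

We use the call-by-value language of~\cite{K25}, with pairs and arbitrary finite base types added for convenience. The types are
\[ \tau ::= B \mid \tau_1\times\tau_2 \mid \tau_1\to\tau_2, \]
where a base type $B$ is a nonempty finite set of constants, such as $\Unit$ or $\Bool$. Expressions are built from variables, constants, case analysis on base types, pairs, abstraction, application, recursive function definitions and the command $\Fail$. Evaluation is from left to right, and \texttt{\&\&} evaluates its second operand only if the first is true. The expression $\kw{assume}\;M$ returns if $M$ evaluates to $\True$, and diverges if it evaluates to $\False$.

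A \emph{program} is a closed expression of base type. Programs are deterministic unless we call them \emph{nondeterministic}, in which case they may use $*$ for an arbitrary Boolean.

\begin{definition}[reachability]
The \emph{reachability problem} asks whether some run of a given program reaches $\Fail$.
\end{definition}

For finitary PCF the problem is decidable, even for nondeterministic programs~\cite{Ong06,K13}.

\subsection{Libraries and Object Types}

A \emph{signature} consists of finitely many abstract types, called \emph{sorts}, and finitely many operations $f:s_1\times\cdots\times s_k\to\tau$. Here $k\ge0$ and the $s_i$ are sorts. Either $\tau$ is a sort, and $f$ is a \emph{producer}, or $\tau$ is a base type, and $f$ is a \emph{query}. An argument of base type is modelled by providing one operation for each of its values. Both producers and queries may have side effects.

A \emph{script} is a finite sequence of calls $x=f(y_1,\dots,y_k)$, where each $x$ is a new variable and each $y_i$ is the result of an earlier producer call of sort $s_i$. We identify scripts that differ only in the names of variables.

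\begin{definition}[library]
A \emph{library} is a signature together with a function that assigns to each script ending in a query an \emph{answer}, which is a constant of the result type of that query.
\end{definition}

A program over a library may use its sorts as types and call its operations. The calls made so far form a script. A producer returns its result variable as an opaque value, and a query returns the answer of the script. Every deterministic, terminating implementation of a signature defines a library. We do not assume that answers are computable.

Link each call of a script to the calls that produced its arguments. A library is \emph{local} if deleting all calls outside the connected component of the last call never changes the answer. An implementation without global mutable state is local, whatever it allocates or modifies through its arguments.

An \emph{algebra} interprets sorts as sets and operations as functions; we assume that each element is the value of a closed term. The last call of a script can be \emph{unfolded} into a closed term by repeatedly replacing variables with their definitions. A library is \emph{immutable} if there is an algebra in which each answer is the value of the unfolded term. It is \emph{finite immutable} if this algebra can be chosen finite.

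\begin{definition}[object type]
An \emph{object type} consists of a set $Q$ of states, an initial state $q_0$, a finite set of methods, a base type $B_m$ for each method $m$, and functions $\delta(q,m)\in Q$ and $\out(q,m)\in B_m$. We extend $\delta$ to words of methods and assume that every state is reachable from $q_0$.
\begin{itemize}
\item States $q$ and $q'$ are \emph{equivalent} if $\out(\delta(q,w),m)=\out(\delta(q',w),m)$ for all $w$ and $m$. The object type is \emph{finite-state} if there are finitely many equivalence classes.
\item The object type is \emph{stable} if $\out(\delta(q,mw),m)=\out(q,m)$ for all $q$, $m$ and $w$.
\end{itemize}
\end{definition}

An object type defines a local library with one sort $\Obj$. The producer $\New$ creates an object in state $q_0$. The query $m:\Obj\to B_m$, applied to an object in state $q$, returns $\out(q,m)$ and moves that object to $\delta(q,m)$.

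\begin{example}
Boolean references and flags are finite-state but not stable. Once-cells, with methods $\kw{init}_{\True}$ and $\kw{init}_{\False}$, are finite-state and stable. So is an accumulator over a finite monoid. It has a method $\kw{add}_a$ of result type $\Unit$ for each element $a$, and a method $\kw{read}$ that returns the product of the elements added before the first $\kw{read}$. \qed
\end{example}

\subsection{Minsky Machines}

A Minsky machine has two counters $c_0,c_1$, initially zero, and a finite list of instructions, starting with instruction $0$. An instruction either increments some $c_j$ and jumps to instruction $k$; or tests some $c_j$, jumping to $k$ if it is zero and otherwise decrementing it and jumping to $l$; or halts. Whether a given machine halts is undecidable~\cite{Minsky}.

Each encoding below has mutually recursive functions $f_i$, one for each instruction, which take representations of the counters as arguments. The function for a halting instruction executes $\Fail$. No $f_i$ ever returns.

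\section{Undecidable Extensions of Finitary PCF}
\label{sec:undec}

We treat three sources of undecidability: an answer that changes, infinitely many distinguishable values, and, for nondeterministic programs, any departure from immutability.

\subsection{Objects That Change an Answer}
\label{sec:flags}

Suppose that we have functions $\kw{flag}:\Unit\to\Obj$ and $\kw{tas}:\Obj\to\Bool$ with the following behaviour. The first allocates an object. Successive calls of the second on that object return $\True,\False,\False,\dots$ and affect no other object.

A \emph{pool of size $n$} is a closure of type $\Unit\to\Bool$ whose next $n$ calls return $\True$ and whose later calls return $\False$. We represent the number $n$ by a function that, each time it is called, builds a pool of size $n$ from newly allocated objects.
\begin{verbatim}
  zero     = fun () -> fun () -> false
  succ n   = fun () -> let p = n () in let x = flag () in
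                       fun () -> if tas x then true else p ()
  pred n   = fun () -> let p = n () in (p (); p)
  iszero n = not (n () ())
\end{verbatim}
The pool built by \texttt{succ n} returns $\True$ once and then behaves as \texttt{p}. The pool built by \texttt{pred n} is \texttt{p} with one answer discarded. These operations therefore implement a counter, and reachability is undecidable.

We now define $\kw{flag}$ and $\kw{tas}$ from any finite-state object type that is not stable. Choose $q=\delta(q_0,u)$, $m$ and $w$ with $\out(q,m)\ne\out(\delta(q,mw),m)$. A \emph{tick} on an object calls $m$, then calls the methods of $w$, and returns the answer of that first call. Let $a_0,a_1,\dots$ be the answers of successive ticks from state $q$. Then $a_0\ne a_1$. Since the type is finite-state, there are $r\ge0$ and $p\ge1$ such that $a_{n+p}=a_n$ for all $n\ge r$. Put $W=a_r\cdots a_{r+p-1}$.
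\begin{itemize}
\item If all letters of $W$ are equal, let $i$ be the largest index with $a_i\ne a_{i+1}$. Let $\kw{flag}$ create an object, apply $u$, and perform $i$ ticks. Let $\kw{tas}$ perform one tick and report whether the answer is $a_i$.
\item Otherwise $W$ differs from its cyclic shift $W'=a_{r+1}\cdots a_{r+p}$. Let $\kw{flag}$ create an object, apply $u$, and perform $r$ ticks. Let $\kw{tas}$ perform $p$ ticks. If their answers spell $W$, it performs one more tick and returns $\True$; otherwise it returns $\False$. The first call sees $W$, and every later call sees $W'$.
\end{itemize}
This proves the following.

\begin{theorem}
\label{th:unstable}
Reachability is undecidable over every finite-state object type that is not stable.
\end{theorem}

\subsection{Infinitely Many Distinguishable Values}
\label{sec:infinite}

Kobayashi's encoding of counters by symbols~\cite[Section~3.3]{K25} needs less than a full equality test. It is enough that each new name comes with a predicate separating it from the older ones.

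A \emph{name supply} consists of a type $\sigma$, a terminating expression that produces a first name of type $\sigma$, and a function $\kw{fresh}$ with the following property. Let $X$ be the set of names produced so far, and let $\mathit{all}:(\sigma\to\Bool)\to\Bool$ compute universal quantification over $X$. Then $\kw{fresh}\;\mathit{all}\;k$ eventually calls $k\;a\;p$, where $a$ is the new name, and from then on $p:\sigma\to\Bool$ returns $\True$ on $a$ and $\False$ on each member of $X$. We use only continuations $k$ that never return.

\begin{lemma}
\label{lem:supply}
Reachability is undecidable over any library in which a name supply is definable.
\end{lemma}
\begin{proof}
The function $f_i$ takes arguments $(\mathit{all},z,d,c_0,c_1)$. We maintain a map $\nu:X\to\mathbb N$ such that $\nu(c_j)$ is the value of counter $j$ and, for every $x\in X$,
\begin{itemize}
\item $z\,x$ returns whether $\nu(x)=0$;
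\item if $\nu(x)>0$, then $d\,x$ returns a name $y\in X$ with $\nu(y)=\nu(x)-1$.
\end{itemize}
Initially $X$ contains only the first name, both counters hold that name, $z=\lambda x.\True$ and $d=\lambda x.x$. A test instruction uses $z\,c_j$ and $d\,c_j$. An increment of $c_j$ calls $\kw{fresh}$, whose continuation receives $a$ and $p$ and calls $f_k$ with $a$ in place of $c_j$ and with
\begin{align*}
\mathit{all}'&=\lambda g.\;g\,a\ \texttt{\&\&}\ \mathit{all}\,g,\\
z'&=\lambda x.\;\kw{not}(p\,x)\ \texttt{\&\&}\ z\,x,\\
d'&=\lambda x.\;\kw{if}\ p\,x\ \kw{then}\ c_j\ \kw{else}\ d\,x .
\end{align*}
Setting $\nu(a)=\nu(c_j)+1$ preserves the invariant. Hence the program fails exactly when the machine halts.
\end{proof}

\begin{theorem}
\label{th:infinite}
Reachability is undecidable over every immutable library that is not finite immutable.
\end{theorem}
\begin{proof}
Fix an algebra for the library. A \emph{test} is a term with a query at its root and exactly one hole, of some sort. Write $a\equiv b$ if every test has the same value on $a$ and on $b$. This is a congruence, because arguments can be replaced one at a time and every element is the value of a term. The quotient algebra defines the same library, so some sort $s_0$ has infinitely many classes.

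We define a name supply with $\sigma=s_0$. It searches for a new element and for tests that separate it from the old ones. For $n\ge0$ and each sort $s$, we define closures
\[ U^s_n:(s\to\Bool)\to\Bool, \qquad E^s_n:s\to s\to\Bool . \]
For a base type $B$, let $E^B_n$ be equality. Write $\forall_n x.M$ for $U^s_n(\lambda x.M)$, where $s$ is the sort of $x$. Both $U^s_0$ and $E^s_0$ always return $\True$, and
\begin{align*}
U^s_{n+1}\,g &= \bigwedge_{f:s_1\times\cdots\times s_k\to s}\ \forall_n x_1\cdots\forall_n x_k.\ g\,(f(x_1,\dots,x_k)),\\
E^s_{n+1}\,a\,b &= \bigwedge_{\substack{f:s_1\times\cdots\times s_k\to\tau\\ i\text{ with }s_i=s}}\ \forall_n (x_j)_{j\ne i}.\ E^\tau_n\ (f(x_1,\dots,a,\dots,x_k))\ (f(x_1,\dots,b,\dots,x_k)),
\end{align*}
with $a$ and $b$ in position $i$. Let $L_n$ be the tuple of all closures of level $n$. Its type does not depend on $n$, and the equations define a function $\kw{next}$ of the language that takes $L_n$ to $L_{n+1}$.

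By induction on $n$, the closure $U^s_n$ quantifies over the values of the terms of sort $s$ and height at most $n$. Likewise $E^s_n$ terminates, depends only on the elements denoted by its arguments, and is reflexive.

Moreover, if $a\not\equiv b$, then $E^s_n\,a\,b$ is false for all large $n$. We show this by induction on the depth of the hole in a separating test. Let $f$ be the operation just above the hole. For large $n$, its other arguments are in the range of $\forall_n$. The two results of $f$ are either different constants, or elements separated by a test with a shallower hole. In both cases $E^\tau_n$ separates them for large $n$.

Take any term of sort $s_0$ for the first name. Writing \texttt{L.U} and \texttt{L.E} for the components of sort $s_0$, define:
\begin{verbatim}
  fresh all k =
    let rec go L =
      L.U (fun a -> if all (fun b -> not (L.E a b))
                    then k a (L.E a) else true);
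      go (next L)
    in go L0
\end{verbatim}
Since $X$ is finite, some element is inequivalent to all its members. For large $n$ this element is enumerated by $U^{s_0}_n$ and passes the condition. Each round of the search terminates unless it calls $k$, so $k$ is eventually called. The condition and reflexivity show that its arguments are as required. Lemma~\ref{lem:supply} applies.
\end{proof}

\begin{corollary}
\label{cor:infinite}
Reachability is undecidable over every object type that is not finite-state.
\end{corollary}
\begin{proof}
Consider the algebra with carrier $Q$, constant $q_0$, producers $\delta(-,m)$ and queries $\out(-,m)$. Its relation $\equiv$ is equivalence of states, so its library is not finite immutable. We can implement this library over the object type, representing $q$ by a function that returns a new object in state $q$:
\begin{verbatim}
  initial   = fun () -> new ()
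  delta_m g = fun () -> let x = g () in (m x; x)
  out_m g   = m (g ())
\end{verbatim}
These definitions terminate and give the same answers as the algebra. Substituting them in a program thus preserves reachability, and Theorem~\ref{th:infinite} applies.
\end{proof}

\subsection{Local Libraries with Nondeterministic Choice}
\label{sec:nondet}

Fix a local library. Consider three operations on a script that ends in a query.
\begin{description}
\item[Deletion.] Remove a call, other than the last, whose result is not used.
\item[Exchange.] Swap two adjacent calls, neither of them the last, if the second does not use the result of the first.
\item[Splitting.] Replace a producer call by two consecutive copies, with results $x$ and $x'$, and change some of the uses of $x$ to $x'$.
\end{description}

\begin{lemma}
\label{lem:three}
If none of these operations ever changes the answer, then the library is immutable.
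\end{lemma}
\begin{proof}
All three operations preserve the unfolded term $t$. Working from the end of the script, delete every call on which the last call does not depend through its arguments. Working from the end again, split each producer call until every copy is used exactly once. Splitting adds uses only to earlier calls, so this process terminates.

The script now lists the nodes of the tree $t$, with children before parents. Any two such listings are related by exchanges. The answer therefore depends only on $t$. This gives the required algebra: take the closed terms as elements, and interpret the queries by their answers.
\end{proof}

A single counterexample to the hypothesis of this lemma suffices for undecidability. In the next two proofs, $u$ and $v$ are fixed sequences of calls, which a program can execute as straight-line code.

\begin{lemma}
\label{lem:deletion}
If some deletion changes the answer, then reachability is undecidable for nondeterministic programs.
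\end{lemma}
\begin{proof}
Let the scripts $u\,c\,v$ and $u\,v$ have different answers. Define a function $\kw{switch}$ that executes $u$ and returns two closures over its results. The closure $\kw{poke}$ executes $c$. The closure $\kw{probe}$ executes $v$ and reports whether the last answer is that of $u\,c\,v$.

Calls belonging to different switches lie in different components. By locality, the first probe of a switch returns $\False$ if it has never been poked, and $\True$ if it has been poked exactly once. We assume nothing about any other case.

Represent $n$ by a pair \texttt{(r,g)}. The function \texttt{r} calls its argument $n$ times. The function \texttt{g} creates $n$ switches and returns closures \texttt{hit} and \texttt{full}. A call of \texttt{hit} pokes an arbitrary one of these switches, or none. A call of \texttt{full} checks whether all their probes return $\True$.
\begin{verbatim}
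  zero = (fun p -> (), fun () -> (fun () -> (), fun () -> true))
  succ (r,g) =
    (fun p -> (r p; p ()),
     fun () -> let (hit,full) = g () in
               let (poke,probe) = switch () in
               (fun () -> if * then poke () else hit (),
                fun () -> probe () && full ()))
  geq (r,_) (_,g) = let (hit,full) = g () in (r hit; assume (full ()))
\end{verbatim}
Apply \texttt{geq} to representations of $m$ and $n$. If $m\ge n$, some run pokes each switch exactly once and returns. If $m<n$, every run leaves some switch unpoked, so \texttt{full} returns $\False$ and the run diverges.

An increment instruction uses \texttt{succ}. A test instruction guesses its outcome. In the zero branch it executes $\kw{geq}\ \kw{zero}\ c_j$. In the other branch it guesses a number $c$, by applying \texttt{succ} to \texttt{zero} arbitrarily often. It then executes $\kw{geq}\ c_j\ (\kw{succ}\ c)$ and $\kw{geq}\ (\kw{succ}\ c)\ c_j$, and continues with $c$. A correct guess can pass these checks and a wrong guess cannot. Hence $\Fail$ is reachable exactly when the machine halts.
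\end{proof}

\begin{lemma}
\label{lem:exchange}
If no deletion changes the answer, but some exchange or splitting does, then reachability is undecidable.
\end{lemma}
\begin{proof}
We construct names with an equality test. The $i$-th name will be a pair $(x_i,y_i)$. Note first that any set of calls not containing the last can be removed without changing the answer, provided that no remaining call uses their results. It suffices to delete them from last to first.

Suppose that $u\,c\,d\,v$ has answer $a$ and $u\,d\,c\,v$ has another answer. Both $c$ and $d$ are producers, since otherwise a deletion would make the two scripts equal. The program executes $u$ once. To create a name, it executes $c$ and then $d$, and pairs the results. Let $T(x,y)$ execute $v$, with $x$ and $y$ as the results of $c$ and $d$, and report whether the last answer is $a$.

To evaluate $T(x_i,y_j)$, remove all calls except $u$, those producing $x_i$ and $y_j$, and the current copy of $v$. What remains is $u\,c\,d\,v$ if $i\le j$, and $u\,d\,c\,v$ otherwise. So $T(x_i,y_j)$ is true exactly when $i\le j$.

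Suppose instead that $u\,c\,v$ has answer $a$ and its splitting $u\,c\,c'\,v'$ has another answer. Again execute $u$ once. To create a name, execute $c$ and pair the result with itself. Let $T(x,y)$ execute $v'$, with $x$ and $y$ as the results of $c$ and $c'$, and report whether the last answer is $a$. By the same removal of calls, $T(x_i,y_j)$ is true if $i=j$ and false if $i<j$.

In both cases, $T(x_i,y_j)\ \texttt{\&\&}\ T(x_j,y_i)$ is true exactly when $i=j$. Creating a name and passing it on together with the test for equality to it is a name supply, so Lemma~\ref{lem:supply} applies.
\end{proof}

\begin{theorem}
\label{th:libraries}
Reachability for nondeterministic programs over a local library is decidable if and only if the library is finite immutable.
\end{theorem}
\begin{proof}
A finite immutable library can be eliminated by replacing sorts with base types and operations with case analyses. Conversely, if reachability is decidable, then the library is immutable by Lemmas~\ref{lem:three}--\ref{lem:exchange}, and finite immutable by Theorem~\ref{th:infinite}.
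\end{proof}

\section{Decidable Objects and References}
\label{sec:dec}

We return to deterministic programs. Call the run of a program \emph{stable} if any two of its calls of the same method on the same object give the same answer. We shall decide whether a run is stable and, if it is, how it ends. Until Section~\ref{sec:conseq}, we fix an object type whose state set $Q$ is finite. The type itself need not be stable.

\subsection{Overview}

The construction has three ingredients.
\begin{enumerate}
\item In a stable run, everything that the program learns from an object is described by a table with one answer for each method. A player, Prover, predicts this table when the object is allocated. The program can then run with immutable tables in place of objects.

\item The predictions must be checked, but we cannot keep the states of all objects. A second player, Refuter, \emph{marks} one object, and only that object's state is kept.

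He must be able to move the mark. After he marks an object with a wrong prediction, Prover may give another wrong prediction that takes effect sooner and steers the program away from the call exposing the first. Refuter therefore moves the mark whenever the new prediction would be exposed earlier. This comparison makes sense because the program has only one true run.

\item Moving the mark requires unmarking the old object, whose copies may lie arbitrarily deep inside closures. We pass every value in two versions: the current one, and one in which nothing is marked. When the mark moves, execution continues with the unmarked version of the continuation.
\end{enumerate}

\subsection{Schemes with Objects and the Prediction Game}

We first put programs in continuation-passing form. The types of a \emph{scheme with objects} are
\[ \theta ::= o \mid \alpha\to\theta, \qquad \alpha ::= \Obj\mid\theta . \]
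Terms are formed by application from variables, function symbols and the constants
\[ \Fail,\Done:o, \qquad \New:(\Obj\to o)\to o, \qquad m:\Obj\to o^{|B_m|}\to o, \]
where $o^n\to o$ is the curried type with $n$ arguments of type $o$. A scheme has finitely many function symbols, including a start symbol $S:o$. Each has exactly one rule $F\,x_1\cdots x_n\to t$, where $t:o$ has its variables among the $x_i$.

A configuration $(t,H)$ consists of a closed term of type $o$, which may contain locations $\ell:\Obj$, and a map $H$ from the allocated locations to $Q$. Locations are numbered in order of allocation. The run starts at $(S,\emptyset)$ and proceeds by the following steps.
\begin{align*}
(F\,u_1\cdots u_n,\ H) &\longrightarrow (t[\vec u/\vec x],\ H) && \text{for the rule } F\,\vec x\to t,\\
(\New\;u,\ H) &\longrightarrow (u\,\ell,\ H[\ell\mapsto q_0]) && \text{for the next location } \ell,\\
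(m\;\ell\;(u_b)_{b\in B_m},\ H) &\longrightarrow (u_{\out(q,m)},\ H[\ell\mapsto\delta(q,m)]) && \text{where } q=H(\ell).
\end{align*}
No function has result type $\Obj$, so every closed term of type $\Obj$ is a location. The run is therefore infinite or ends in $\Fail$ or $\Done$.

The standard CPS transformation~\cite{Plo75}, followed by $\lambda$-lifting~\cite{Joh85}, turns a program into a scheme that makes the same allocations and method calls. The run of the scheme ends in $\Fail$, ends in $\Done$, or is infinite according as the program fails, returns, or diverges. The same preprocessing is used in~\cite{K09,K13}; Appendix~\ref{app:cps} recalls it.

Fix a scheme and a set $Z\subseteq\{\Fail,\Done\}$ of forbidden outcomes. Let $C=\prod_m B_m$ be the finite set of \emph{predictions}.

\begin{definition}[prediction game]
A position is a tuple $(t,\chi,\mu,q)$. Here $t$ is a closed term of type $o$, the map $\chi$ assigns a prediction to each allocated location, $\mu$ is the marked location or $\mathit{none}$, and $q\in Q$. The game starts at $(S,\emptyset,\mathit{none},q_0)$, and its moves depend on $t$.
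\begin{itemize}
\item If $t=F\,\vec u$, the rule for $F$ is applied.
\item If $t=\New\;u$, let $\ell$ be the next location. Prover chooses $c\in C$. Refuter then moves either to $(u\,\ell,\chi[\ell\mapsto c],\mu,q)$ or to $(u\,\ell,\chi[\ell\mapsto c],\ell,q_0)$.
\item If $t=m\;\ell\;(u_b)_b$, let $a=\chi(\ell)(m)$. If $\ell\ne\mu$, the next position is $(u_a,\chi,\mu,q)$. If $\ell=\mu$ and $\out(q,m)=a$, it is $(u_a,\chi,\mu,\delta(q,m))$. Otherwise Refuter wins.
\item If $t$ is $\Fail$ or $\Done$, Refuter wins if $t\in Z$, and Prover wins otherwise.
\end{itemize}
Prover wins every infinite play.
\end{definition}

\begin{lemma}
\label{lem:game}
Prover has a winning strategy if and only if the run is stable and does not end in a member of $Z$.
\end{lemma}
\begin{proof}
Let $(t_0,H_0),(t_1,H_1),\dots$ be the run, and let step $n$ be the step taken from $(t_n,H_n)$. Call a play \emph{faithful before step $n$} if, at each method call among its first $n$ steps, the predicted answer is the answer in the run. By induction on $n$, such a play reaches a position $(t_n,\chi,\mu,q)$ in which $q=H_n(\mu)$ whenever $\mu\ne\mathit{none}$. Indeed, a location can be marked only when it is allocated, and every call on it updates $q$ for as long as it stays marked.

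Suppose that the run is stable and does not end in $Z$. For each location, Prover predicts the answers that it gives in the run, choosing arbitrarily for methods never called on it. Every play is then faithful throughout, and every check on the marked location succeeds. So Prover wins.

Now suppose that the run is unstable or ends in $Z$. For a location $\ell$ and $c\in C$, define
\[ e(\ell,c)=\min\{\,n \mid \text{step $n$ of the run calls some $m$ on $\ell$, with an answer other than $c(m)$}\,\}, \]
where $\min\emptyset=\infty$. In a position, call $e(\ell,\chi(\ell))$ the \emph{exposure time} of $\ell$, and give $\mathit{none}$ the exposure time $\infty$. Refuter marks a new location exactly when its exposure time is smaller than that of $\mu$. The exposure time of $\mu$ is thus always the minimum over the allocated locations.

Consider a play that follows this strategy. Assume that it is faithful before step $n$, and that step $n$ is a call on $\ell$ whose predicted answer is wrong. Then $\ell$ has exposure time $n$. Every other allocated location has a larger exposure time, since all earlier predicted answers were right and step $n$ concerns only $\ell$. Hence $\mu=\ell$ and $q=H_n(\ell)$, so the check fails and Refuter wins.

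If there is no such $n$, every answer in the run agrees with the fixed prediction for its location. The run is then stable, so by assumption it ends in $Z$. The play ends there too, and Refuter wins again.
\end{proof}

\subsection{Translation into Recursion Schemes}

An ordinary \emph{recursion scheme} is like a scheme above, but it has no type $\Obj$, and its constants are tree constructors of types $o^n\to o$. Rewriting from the start symbol generates a possibly infinite tree. We use the following result.

\begin{theorem}[Ong~\cite{Ong06}]
\label{th:ong}
It is decidable whether the tree generated by a given recursion scheme is accepted by a given alternating parity tree automaton.
\end{theorem}

We build a recursion scheme that generates the tree of the prediction game. A location becomes a selector for one of the pairs $(c,i)\in C\times\{0,1\}$, where $c$ is its prediction and $i=1$ means that it is marked. Every argument is passed twice:
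\[ o^\sharp=o,\qquad \Obj^\sharp=o^{2|C|}\to o,\qquad (\alpha\to\theta)^\sharp=\alpha^\sharp\to\alpha^\sharp\to\theta^\sharp . \]
Each variable $x$ gets a companion $\bar x$. A term $t:\alpha$ has a current version $t^+$ and an unmarked version $t^-$, both of type $\alpha^\sharp$:
\begin{gather*}
x^+=x,\qquad x^-=\bar x,\qquad (t\,u)^+=t^+\,u^+\,u^-,\qquad (t\,u)^-=t^-\,u^-\,u^-,\\
F^\pm=F,\qquad \New^\pm=\mathit{New},\qquad m^\pm=\mathit{Call}_m,\qquad \Fail^\pm=\Fail,\qquad \Done^\pm=\Done .
\end{gather*}
The tree constructors are $\kw{or}$ of arity $|C|$, $\kw{and}$ of arity $2$, the unary $\kw{step}$, $\kw{mark}$ and $\kw{chk}_{m,b}$, and the leaves $\Fail$ and $\Done$. The start symbol is $S$. Each rule $F\,x_1\cdots x_n\to t$ becomes
\[ F\,x_1\,\bar x_1\cdots x_n\,\bar x_n\to\kw{step}\;t^+ , \]
and we add the rules
\begin{align*}
\Tg{c}{i}\ (z_{c',i'})_{c',i'} &\to z_{c,i},\\
\mathit{New}\ k\ \bar k &\to \kw{or}\ \Bigl(\kw{and}\ (k\;\Tg{c}{0}\;\Tg{c}{0})\ \bigl(\kw{mark}\ (\bar k\;\Tg{c}{1}\;\Tg{c}{0})\bigr)\Bigr)_{c\in C},\\
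\mathit{Call}_m\ x\ \bar x\ (y_b\ \bar y_b)_{b\in B_m} &\to x\ (r_{c,i})_{c,i},
\end{align*}
where $r_{c,0}=\kw{step}\;y_{c(m)}$ and $r_{c,1}=\kw{chk}_{m,c(m)}\;y_{c(m)}$. The use of $\bar k$ under $\kw{mark}$ removes the old mark from the whole remaining computation.

The automaton has state set $Q$ and initial state $q_0$, and all its infinite paths are accepting. In its transition formulas, $(j,q)$ sends state $q$ to child $j$.
\begin{gather*}
\Delta(q,\kw{or})=\bigvee_{c\in C}(c,q),\qquad \Delta(q,\kw{and})=(1,q)\wedge(2,q),\\
\Delta(q,\kw{step})=(1,q),\qquad \Delta(q,\kw{mark})=(1,q_0),\\
\Delta(q,\kw{chk}_{m,b})=\begin{cases}(1,\delta(q,m))&\text{if }\out(q,m)=b,\\ \text{false}&\text{otherwise.}\end{cases}
\end{gather*}
It rejects the leaves in $Z$ and accepts the other leaves.

\begin{lemma}
\label{lem:translation}
The automaton accepts the generated tree if and only if Prover has a winning strategy in the prediction game.
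\end{lemma}

The proof is a step-by-step comparison, given in Appendix~\ref{app:translation}. We now combine Lemmas~\ref{lem:game} and~\ref{lem:translation} with Theorem~\ref{th:ong}. Taking $Z=\emptyset$ decides whether the run is stable. If it is, taking $Z=\{\Fail\}$ and $Z=\{\Done\}$ decides how it ends. All the constructions are effective, so we obtain the following.

\begin{theorem}
\label{th:stable}
Given an object type with a finite state set and a program over it, one can decide whether the run of the program is stable. If it is, one can also decide whether the program fails, returns or diverges.
\end{theorem}

\subsection{Consequences}
\label{sec:conseq}

\begin{theorem}
\label{th:objects}
Reachability for finitary PCF extended with an object type is decidable if and only if the object type is finite-state and stable.
\end{theorem}
\begin{proof}
Necessity follows from Corollary~\ref{cor:infinite} and Theorem~\ref{th:unstable}. For sufficiency, identify equivalent states. This makes $Q$ finite and changes no answer. Every run over a stable object type is stable, so Theorem~\ref{th:stable} decides reachability.
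\end{proof}

Theorem~\ref{th:stable} also applies to ordinary references, although their type is not stable. Call a program with Boolean references \emph{read-stable} if, during its run, no occurrence of the operator \texttt{!} in the program text reads two different values from the same cell.

\begin{corollary}
\label{cor:ref}
It is decidable whether a program of finitary PCF with Boolean references is read-stable. Reachability and termination are decidable for read-stable programs.
\end{corollary}
\begin{proof}
Use the object type with states $\True$ and $\False$, two assignment methods of result type $\Unit$, and a separate reading method for each occurrence of \texttt{!}. Allocation of a cell is $\New$ followed by an assignment. The program is read-stable exactly when the resulting run is stable.
\end{proof}

\begin{example}
The following function runs \texttt{body} and reports whether it has called the closure given to it.
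\begin{verbatim}
  let scope body outer =
    let used = ref false in
    body (fun () -> used := true; outer ());
    !used
\end{verbatim}
Each cell is read at most once. Hence every program that uses references only through \texttt{scope} is read-stable, whatever higher-order recursive code surrounds it. The cell is shared between the closure and the final read, the closure may be copied, and recursively nested calls build closures containing unboundedly many cells. Such programs violate all three restrictions of~\cite{K25}.

Conversely, a loop that repeatedly negates one owned cell is allowed in~\cite{K25} but is not read-stable. The two fragments are therefore incomparable. \qed
\end{example}

\begin{remark}
Corollary~\ref{cor:ref} is sharp in two respects. If the value read from each cell may change once, flags are definable, and Section~\ref{sec:flags} gives undecidability. If nondeterministic choice is allowed, reachability is undecidable even when each cell is read at most once. For the latter, use the encoding of Lemma~\ref{lem:deletion} with a switch that allocates a cell holding $\False$, is poked by assigning $\True$, and is probed by reading. \qed
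\end{remark}

\section{Related Work}
\label{sec:rel}

\paragraph{Extensions of finitary PCF.}
Our starting point is Kobayashi's paper~\cite{K25}, and Lemma~\ref{lem:supply} adapts its encoding of counters by symbols. Undecidability for local Boolean variables goes back to Jones and Muchnick~\cite{JM78}; see also Ong~\cite{Ong04}. For effect handlers, Dal Lago and Ghyselen~\cite{DG24} proved undecidability. Decidable typed fragments were then found by Sekiyama and Unno~\cite{SU24}, Endo and Terauchi~\cite{ET25}, and Catozi, Dal Lago and Sekiyama~\cite{CDS26}. Each of these works treats specific effects. We know of no earlier necessary and sufficient condition covering all object types or all local libraries.

\paragraph{Resource tracking and prophecies.}
The closest precursor of Section~\ref{sec:dec} is Kobayashi's decision procedure for resource usage verification~\cite{K09,K13}, from which we take the idea of tracking one object selected at its allocation. There, the state of a resource does not influence control flow, so one selection suffices. Here the answers of untracked objects steer the program, which is why we need predictions and a movable mark.

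Predictions are prophecy variables in the sense of Abadi and Lamport~\cite{AL91}. RustHorn~\cite{MTK21} and the borrowing extension sketched in~\cite{K25} also use them, relying on ownership to check a prediction when a borrow ends. Letting one player guess and another select what to verify is a standard use of alternation~\cite{CKS81}. Our additions are the strategy of following the earliest exposure and its realization in a simply typed scheme.

\paragraph{Counters from infinite structures.}
Lipton~\cite{Lip77} and Clarke, German and Halpern~\cite{CGH83} simulate arithmetic by recursive programs that can reach unboundedly many elements of a structure with equality. Zetzsche, Kuske and Lohrey~\cite{ZKL17} use the Myhill--Nerode classes of a non-regular language as counter values. Theorem~\ref{th:infinite} follows these ideas. It has no equality test available, so the program searches for separating tests and stores them in closures.

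\section{Conclusion}
\label{sec:conc}

An object type preserves the decidability of reachability for finitary PCF exactly when it is finite-state and stable. Mutation, aliasing and unbounded capture can thus coexist in a decidable language, as long as no method is seen to change its answer on an object. With nondeterministic choice, only the finite immutable libraries among the local ones preserve decidability.

Our classifications do not cover global state, partial operations or operations with functional arguments. For deterministic programs, we have not classified libraries whose operations modify several objects at once. We also leave open whether reachability is decidable for deterministic programs that read each cell at most $k$ times, for fixed $k\ge2$. Corollary~\ref{cor:ref} settles the case $k=1$.

\appendix
\section{Proof of Lemma~\ref{lem:translation}}
\label{app:translation}

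Given $\chi$ and $\mu$, extend the translation to locations. Put $\ell^-=\Tg{\chi(\ell)}{0}$. Put $\ell^+=\Tg{\chi(\ell)}{1}$ if $\ell=\mu$, and $\ell^+=\ell^-$ otherwise. We write $t^\pm_{\chi,\mu}$ when the parameters matter. Two facts follow by induction on $t$, treating both signs together.
\begin{enumerate}
\item[(a)] For closed terms $\vec u$, the term $(t[\vec u/\vec x])^\pm$ is obtained from $t^\pm$ by substituting $u_i^+$ for $x_i$ and $u_i^-$ for $\bar x_i$.
\item[(b)] If $t$ is closed, then $t^-$ does not depend on $\mu$. If moreover $\mu$ does not occur in $t$, then $t^+=t^-$.
\end{enumerate}

Acceptance by an alternating automaton is defined by a game in which Prover resolves disjunctions and Refuter resolves conjunctions. Associate with a position $(t,\chi,\mu,q)$ of the prediction game the tree generated by $t^+_{\chi,\mu}$, read in state $q$. The initial positions correspond. We compare the moves.

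\begin{itemize}
\item Case $t=F\,\vec u$, with rule $F\,\vec x\to t'$. By (a), the term $t^+=F\,u_1^+\,u_1^-\cdots u_n^+\,u_n^-$ rewrites to $\kw{step}\;(t'[\vec u/\vec x])^+$. The automaton moves to the child and keeps its state.

\item Case $t=\New\;u$. Let $\ell$ be the next location, and put $\chi_c=\chi[\ell\mapsto c]$. The term $t^+=\mathit{New}\;u^+\,u^-$ rewrites to $\kw{or}\,(\kw{and}\;v_c\;(\kw{mark}\;v'_c))_{c\in C}$, where
\begin{align*}
v_c&=u^+\;\Tg{c}{0}\;\Tg{c}{0}=(u\,\ell)^+_{\chi_c,\mu},\\
v'_c&=u^-\;\Tg{c}{1}\;\Tg{c}{0}=(u\,\ell)^+_{\chi_c,\ell}.
\end{align*}
The last equality holds by (b), because $\ell$ does not occur in $u$. Prover chooses $c$. Refuter then chooses between $v_c$ in state $q$ and $v'_c$ in state $q_0$. These are his two moves in the prediction game.

\item Case $t=m\;\ell\;(u_b)_b$. Let $a=\chi(\ell)(m)$. In two steps, $t^+$ rewrites to $\kw{step}\;u_a^+$ if $\ell\ne\mu$, and to $\kw{chk}_{m,a}\;u_a^+$ if $\ell=\mu$. In the first case the automaton continues at $u_a^+$ in state $q$. In the second it continues there in state $\delta(q,m)$ if $\out(q,m)=a$, and rejects otherwise.

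\item Case $t\in\{\Fail,\Done\}$. The tree is the leaf $t$, which is rejected exactly when $t\in Z$.
\end{itemize}

In every case a tree constructor is produced after finitely many rewriting steps, so the generated tree has no undefined node. The two games offer the same choices to the same players, have the same winners on finite plays, and award infinite plays to Prover. Hence she wins one exactly when she wins the other. \qed

\section{From Programs to Schemes with Objects}
\label{app:cps}

We recall the call-by-value CPS transformation, with the usual encodings of constants and pairs. Types are translated by
\[ B^*=o^{|B|}\to o,\quad \Obj^*=\Obj,\quad (\sigma\times\tau)^*=(\sigma^*\to\tau^*\to o)\to o,\quad (\sigma\to\tau)^*=\sigma^*\to(\tau^*\to o)\to o . \]
For $b\in B$, let $b^*=\lambda(z_{b'})_{b'\in B}.\,z_b$. An expression $M:\tau$ becomes $\cps{M}:(\tau^*\to o)\to o$, as follows.
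\begin{align*}
\cps{x}&=\lambda k.\,k\,x &
\cps{b}&=\lambda k.\,k\,b^*\\
\cps{\lambda x.M}&=\lambda k.\,k\,(\lambda x.\cps{M}) &
\cps{\kw{rec}\,f\,x.M}&=\lambda k.\,k\,(\mathbf Y(\lambda f.\lambda x.\cps{M}))\\
\cps{\Fail}&=\lambda k.\,\Fail &
\cps{\New()}&=\lambda k.\,\New\;k
\end{align*}
\begin{align*}
\cps{M\,N}&=\lambda k.\,\cps{M}(\lambda f.\,\cps{N}(\lambda x.\,f\,x\,k))\\
\cps{(M,N)}&=\lambda k.\,\cps{M}(\lambda x.\,\cps{N}(\lambda y.\,k\,(\lambda z.\,z\,x\,y)))\\
\cps{\kw{let}\ (x,y)=M\ \kw{in}\ N}&=\lambda k.\,\cps{M}(\lambda p.\,p\,(\lambda x.\lambda y.\,\cps{N}\,k))\\
\cps{\kw{case}\ M\ \kw{of}\ (b\Rightarrow N_b)_b}&=\lambda k.\,\cps{M}(\lambda x.\,x\,(\cps{N_b}\,k)_b)\\
\cps{m(M)}&=\lambda k.\,\cps{M}(\lambda x.\,m\;x\;(k\,b^*)_{b\in B_m})
\end{align*}
A program $M$ becomes $\cps{M}(\lambda x.\Done)$. Head reduction of this term simulates the evaluation of $M$, with finitely many administrative steps between successive steps of $M$~\cite{Plo75}. Let $K$ represent the current evaluation context. An allocation then appears as $\New\;K$, and a call $m(\ell)$ as $m\;\ell\;(K\,b^*)_b$. Both pass to $K$ the result that the program receives.

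Finally, $\lambda$-lifting~\cite{Joh85} replaces abstractions and fixed points by function symbols that take their free variables as extra parameters. We add parameters until every right-hand side has type $o$. Every translated type other than $\Obj$ ends in $o$, so the result is a scheme with objects.

\end{document}
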